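\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{parg}{}[section]
\newtheorem{remark}[parg]{Remark}

\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\widetilde}
\newcommand{\ma}{\mathcal}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Quasiparabolic bundles and two quadrics]{Quasiparabolic bundles on $\pr^1$ and linear subspaces of two quadrics: a proof by eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Fix an integer $g\geq2$ and distinct points $p_j=(\lambda_j:1)$, $j=1,\dotsc,2g+1$, of the projective line over an algebraically closed field $k$ of characteristic zero. By a \emph{quasiparabolic bundle} $(V,F)$ we mean a rank $2$ vector bundle $V$ on $\pr^1$ together with a line $F_j\subset V_{p_j}$ for each $j$. Stability always refers to the weights $\{0,\frac12\}$ (see \S\ref{mod}). This note gives a short, direct proof of the following result of Casagrande \cite{Ca}.

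\begin{thm*}
The moduli space $\ma{N}$ of stable quasiparabolic bundles of degree zero on $(\pr^1,p_1,\dotsc,p_{2g+1})$ is isomorphic to the variety $\ma{G}$ of $(g-2)$-planes of $\pr^{2g}$ lying on both quadrics
$$Q_1\colon\sum_{j=1}^{2g+1}x_j^2=0,\qquad Q_2\colon\sum_{j=1}^{2g+1}\lambda_jx_j^2=0.$$
\end{thm*}

Our isomorphism is explicit. A trace-free homomorphism $V\to V(g-1)$ which preserves the lines $F_j$ has an eigenvalue on each of them, and so gives a vector in $k^{2g+1}$. After a fixed rescaling of the coordinates, these vectors form the subspace attached to $(V,F)$. The equations of the two quadrics come from Lagrange interpolation. Interpolation also recovers the trace form from the subspace, and the injectivity of the map then reduces to a computation with $2\times2$ matrices.

The proof in \cite{Ca} passes to a hyperelliptic curve of genus $g$. It uses the theorem of Desale and Ramanan \cite{DR} on rank $2$ bundles over that curve, the compatibility of their isomorphism with involutions, and Bhosle's correspondence between invariant and quasiparabolic bundles \cite{Bh}. None of these is needed here. Besides textbook material, we use only the basic properties of $\ma{N}$ and $\ma{G}$ stated in \S\ref{mod} and \S\ref{grass}, which \cite{Ca} uses as well. The proof is complete at the end of Section~\ref{proof}. Section~\ref{final} is a supplement, which constructs the inverse map and reproves the facts quoted about $\ma{G}$.

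Several of the ideas are older. Obtaining a subspace of two quadrics by evaluating sections at the branch points is the method of \cite{DR}. The link between such subspaces and orthogonal bundles is due to Ramanan \cite{Ra} and Bhosle \cite{Bh}; see \cite{BHL,Hi} for recent accounts. Our bundle $W$ is a degenerate orthogonal bundle of rank $3$ in this spirit, and the related point of view of conic bundles is discussed in \cite[\S4]{HH}. The degree count in \ref{vanishing} is the usual one for nilpotent Higgs fields, and the last step, from injectivity to isomorphism, is as in \cite{Ca}. The contribution of this note is the direct argument on $\pr^1$, in which stability becomes the injectivity of a single linear map.

\section{Preliminaries}

\subsection{Notations}
Let $t$ be the affine coordinate on $\pr^1$, so that $t(p_j)=\lambda_j$. Set $K:=k(t)$ and $D:=p_1+\cdots+p_{2g+1}$. We take $\ma{O}(m):=\ma{O}(m\cdot\infty)$. This line bundle is trivialized near $D$, and its global sections are the polynomials of degree at most $m$. The fiber of a bundle $V$ at $p$ is $V_p$, and its generic fiber is $V_K$.

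On $k^{2g+1}$ we write $x\cdot y:=\sum x_jy_j$, and $\perp$ refers to this product. Put $P:=\prod_j(t-\lambda_j)$, and fix $\mu_j\in k$ with $\mu_j^2=1/P'(\lambda_j)$.

\subsection{The moduli space $\ma{N}$}\label{mod}
A quasiparabolic bundle $(V,F)$ with $\deg V=0$ is \emph{stable} when all line subbundles $L\subset V$ satisfy
\begin{equation}\label{stab}
\#\{j\mid L_{p_j}=F_j\}\leq g-2\deg L.
\end{equation}
These bundles have a fine moduli space $\ma{N}$, which is a smooth irreducible projective variety of dimension $2g-2$ (see \cite{MS}, \cite{Ba}, \cite[\S12.5]{Mu}).

\subsection{The variety $\ma{G}$}\label{grass}
We view the points of $\ma{G}\subset\Gr(g-2,\pr^{2g})$ as vector subspaces $\Lambda\subset k^{2g+1}$ of dimension $g-1$. The variety $\ma{G}$ is smooth of dimension $2g-2$ \cite[Th.~2.6]{Re} and connected \cite[Th.~2.1]{DM}.

\subsection{Trace-free matrices}\label{matrices}
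On trace-free $2\times2$ matrices we use the nondegenerate symmetric form $\langle\ph,\psi\rangle:=\frac12\tr(\ph\psi)$. It satisfies $\ph\psi+\psi\ph=2\langle\ph,\psi\rangle\Id$.

\emph{Every isometry of $\fsl_2(K)$ has the form $\ph\mapsto\ep\gamma\ph\gamma^{-1}$, with $\ep=\pm1$ and $\gamma\in GL_2(K)$.} Indeed, the orthogonal group is generated by reflections (Cartan--Dieudonn\'e), and by the identity above the reflection in a non-isotropic vector $\alpha$ is $\ph\mapsto-\alpha\ph\alpha^{-1}$.

\section{Proof of the Theorem}\label{proof}

\begin{parg}\label{eigen}
Let $(V,F)$ be a quasiparabolic bundle of degree zero, and let $\fsl(V)$ be the bundle of trace-free endomorphisms of $V$. Define subsheaves $W'\subset W\subset\fsl(V)$ as follows: a local section $\ph$ belongs to $W$ if each $\ph(p_j)$ preserves $F_j$, and to $W'$ if each $\ph(p_j)$ kills $F_j$. Here and below $\ph(p_j)$ denotes the value in $\fsl(V_{p_j})$.

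Take $u=t-\lambda_j$ and a frame of $V$ near $p_j$ whose first vector spans $F_j$ at $p_j$. Then
\begin{equation}\label{local}
W=\left\{\mat{a}{b}{uc}{-a}\right\},\qquad W'=\left\{\mat{ua'}{b'}{uc'}{-ua'}\right\},
\end{equation}
where $a,b,c,a',b',c'$ are regular functions. In particular $W$ has rank $3$ and degree $-(2g+1)$. The pairing of these two matrices is $u\bigl(aa'+\frac12(bc'+cb')\bigr)$. Hence the pairing $W\otimes W'\to\ma{O}(-D)$ is perfect, and
\begin{equation}\label{dual}
W^*\cong W'(2g+1).
\end{equation}

Consider the linear map
$$e\colon H^0(W(g))\longrightarrow k^{2g+1},\qquad e_j(\ph):=\mu_j\cdot\bigl(\text{eigenvalue of $\ph(p_j)$ on $F_j$}\bigr).$$
Its kernel is $H^0(W'(g))$. For $\ph,\psi\in H^0(W(g))$, the function $\langle\ph,\psi\rangle$ is a polynomial of degree at most $2g$. By \eqref{local}, its value at $\lambda_j$ is the product of the two eigenvalues on $F_j$. Lagrange interpolation at the $2g+1$ points $\lambda_j$ therefore gives
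\begin{equation}\label{key}
\langle\ph,\psi\rangle=\sum_{j=1}^{2g+1}e_j(\ph)\,e_j(\psi)\,\frac{P(t)}{t-\lambda_j}.
\end{equation}
\end{parg}

\begin{parg}\label{vanishing}
Assume from now on that $(V,F)$ is stable. We claim that \emph{$e$ is injective.}

Suppose that $\ph\neq0$ and $e(\ph)=0$. By \eqref{key} we have $\ph^2=0$. Thus $L:=\ker\ph$ is a line subbundle of $V$, and $\ph$ factors through a nonzero map $V/L\to L(g)$, which has at most $g+2\deg L$ zeros. If $L_{p_j}\neq F_j$, then $\ph(p_j)$ kills two distinct lines, so $p_j$ is one of these zeros. Hence $L_{p_j}=F_j$ for at least $g+1-2\deg L$ indices $j$, contradicting \eqref{stab}.

By Serre duality and \eqref{dual}, it follows that
$$H^1(W(g-1))^*\cong H^0(W^*(-g-1))\cong H^0(W'(g))=0.$$
Write $W(g)\cong\ma{O}(d_1)\oplus\ma{O}(d_2)\oplus\ma{O}(d_3)$, where $d_1+d_2+d_3=g-1$. The vanishing says that all $d_i\geq0$. So \emph{$W(g)$ is globally generated}, and
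$$h^0(W(g-1))=g-1,\qquad h^0(W(g))=g+2.$$
\end{parg}

\begin{parg}\label{map}
We now define the morphism $f\colon\ma{N}\to\ma{G}$. By \ref{vanishing}, the subspaces
$$\Lambda:=e\bigl(H^0(W(g-1))\bigr)\quad\subset\quad H:=e\bigl(H^0(W(g))\bigr)$$
of $k^{2g+1}$ have dimensions $g-1$ and $g+2$. If $\ph\in H^0(W(g-1))$ and $\psi\in H^0(W(g))$, then $\langle\ph,\psi\rangle$ has degree less than $2g$. The coefficient of $t^{2g}$ in \eqref{key} gives
$$e(\ph)\cdot e(\psi)=0.$$
By counting dimensions we get $H=\Lambda^\perp$. Moreover, the choices $\psi=\ph$ and $\psi=t\ph$ show that $e(\ph)$ satisfies the equations of $Q_1$ and $Q_2$. Thus $\Lambda\in\ma{G}$, and we set $f(V,F):=\Lambda$.

To see that $f$ is a morphism, let $(\ma{V},\ma{F})$ be a universal family on $\pr^1\times\ma{N}$. Let $\ma{W}$ be the kernel of the surjection
$$\fsl(\ma{V})\longrightarrow\bigoplus_j\ma{H}om\bigl(\ma{F}_j,\ma{V}|_{p_j\times\ma{N}}/\ma{F}_j\bigr).$$
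Both terms are flat over $\ma{N}$, so $\ma{W}$ is flat over $\ma{N}$ and restricts to $W$ on each fiber. Since $H^1(W(g-1))=0$, the direct image of $\ma{W}(g-1)$ on $\ma{N}$ is a vector bundle with fibers $H^0(W(g-1))$. The eigenvalues on the $\ma{F}_j$, multiplied by the $\mu_j$, map it to $\ma{O}_{\ma{N}}^{\oplus(2g+1)}$, injectively on every fiber. The resulting morphism to the grassmannian is $f$.
\end{parg}

\begin{parg}\label{generic}
We show that $f$ is injective. Let $(V,F)$ and $(\w{V},\w{F})$ have the same image $\Lambda$, and hence the same $H=\Lambda^\perp$. For $x\in H$, let $\ph_x\in H^0(W(g))$ and $\w{\ph}_x\in H^0(\w{W}(g))$ be the sections which the two eigenvalue maps send to $x$.

By global generation, $x\mapsto\ph_x$ and $x\mapsto\w{\ph}_x$ extend to $K$-linear surjections from $H\otimes K$ onto $\fsl(V_K)$ and $\fsl(\w{V}_K)$. By \eqref{key}, the two trace forms pull back to the same form on $H\otimes K$. As the trace forms are nondegenerate, the kernel of each surjection is the radical of this form. So there is an isometry
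$$\theta\colon\fsl(V_K)\longrightarrow\fsl(\w{V}_K),\qquad\theta(\ph_x)=\w{\ph}_x.$$
It carries the generators of $W(g)$ to those of $\w{W}(g)$, hence $\theta(W)=\w{W}$. By \S\ref{matrices}, we have $\theta(\ph)=\ep\gamma\ph\gamma^{-1}$ for a sign $\ep$ and an isomorphism $\gamma\colon V_K\to\w{V}_K$.
\end{parg}

\begin{parg}\label{lattice}
Let $p\in\pr^1$, with local parameter $u$. By the theorem on elementary divisors, there are frames $(v_1,v_2)$ of $V$ and $(\w{v}_1,\w{v}_2)$ of $\w{V}$ near $p$ in which $\gamma=u^{r_p}\diag(u^{s_p},1)$, with $r_p\in\mathbb{Z}$ and $s_p\geq0$. In these frames
\begin{equation}\label{conj}
\theta\mat{a}{b}{c}{-a}=\ep\mat{a}{u^{s_p}b}{u^{-s_p}c}{-a}.
\end{equation}
Since $W\supset\fsl(V)(-D)$ and $\theta(W)\subset\fsl(\w{V})$, the lower left entry shows that $s_p=0$ for $p\notin D$, and $s_p\leq1$ for $p\in D$.

Let $p=p_j$. By global generation, the $\ph_x(p_j)$ are all the trace-free endomorphisms preserving $F_j$. So $F_j$ is their only common eigenline, and the eigenvalue $x_j/\mu_j$ is nonzero for some $x\in H$. The same holds for the $\w{\ph}_x(p_j)$ and $\w{F}_j$, with the same eigenvalues. We apply \eqref{conj} to $\ph_x$.
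\begin{itemize}
\item If $s_p=0$, the matrix of $\w{\ph}_x$ is $\ep$ times that of $\ph_x$. So the frames identify $F_j$ with $\w{F}_j$, and comparing eigenvalues gives $\ep=1$.
\item If $s_p=1$, then $c(p)=0$ because $\w{\ph}_x$ is regular at $p$. So the $\ph_x(p)$ are upper triangular, while the $\w{\ph}_x(p)$ are lower triangular. Hence $v_1(p)$ spans $F_j$ and $\w{v}_2(p)$ spans $\w{F}_j$. The eigenvalues are $a(p)$ and $-\ep a(p)$, which gives $\ep=-1$.
\end{itemize}
The sign $\ep$ does not depend on $j$, so $\sum_ps_p$ is either $0$ or $2g+1$. On the other hand, $\det\gamma$ is a rational section of a line bundle of degree zero, so
$$\sum_p(2r_p+s_p)=0.$$
By parity all $s_p$ vanish, and then $\sum r_p=0$. Dividing $\gamma$ by a rational function with divisor $\sum r_p\,p$, we get an isomorphism $V\to\w{V}$. By the first case above, it sends each $F_j$ to $\w{F}_j$. Thus $f$ is injective.
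\end{parg}

\begin{parg}
The varieties $\ma{N}$ and $\ma{G}$ are irreducible and projective of the same dimension, so the injective morphism $f$ is bijective. In characteristic zero it is then birational. Since $\ma{G}$ is smooth, $f$ is an isomorphism by Zariski's main theorem. \qed
\end{parg}

\begin{remark}[The map in coordinates]
Let $(V,F)$ be stable, with $V=\ma{O}^{\oplus2}$ and $F_j$ spanned by $(1,y_j)$. Then $f(V,F)$ consists of the vectors with coordinates
$$x_j=\mu_j\bigl(a(\lambda_j)+y_jb(\lambda_j)\bigr),$$
where $(a,b,c)$ runs over the triples of polynomials of degree at most $g-1$ such that $c(\lambda_j)=2y_ja(\lambda_j)+y_j^2b(\lambda_j)$ for all $j$.
\end{remark}

\section{Final remarks}\label{final}
The facts quoted in \S\ref{grass} were used only in the last step of the proof. We show here that they also have short direct proofs. Fix $\Lambda\in\ma{G}$, and set $A:=\diag(\lambda_1,\dotsc,\lambda_{2g+1})$. No coordinate vector satisfies the equation of $Q_1$, so none lies in $\Lambda$.

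\subsection{Smoothness of $\ma{G}$}
The differential at $\Lambda$ of the equations of $\ma{G}$ sends $h\colon\Lambda\to k^{2g+1}/\Lambda$ to the pair of quadratic forms $(2x\cdot hx,\ 2x\cdot Ahx)$ on $\Lambda$. A linear functional on such pairs is given by two symmetric matrices $S,T$ with columns in $\Lambda$. Lifting $h$ to a square matrix, we see that the functional kills the image if and only if $\tr(h(S+TA))=0$ for all $h$, that is, $S=-TA$.

In that case $TA$ is symmetric, so $T$ commutes with $A$ and is diagonal. Its columns lie in $\Lambda$, hence $T=S=0$. The differential is therefore surjective, and $\ma{G}$ is smooth of dimension $(g-1)(g+2)-g(g-1)=2g-2$.

\subsection{The inverse map}
We construct a stable $(V,F)$ with $f(V,F)=\Lambda$. This shows directly that $f$ is surjective, and hence that $\ma{G}$ is connected. We obtain $V$ as a module over a Clifford algebra; compare the spinor bundles in \cite{FK}.

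\smallskip

\emph{The generic fiber.} Set $H:=\Lambda^\perp$. On $K^{2g+1}$ consider the form
$$B(x,y):=P(t)\;x\cdot(t-A)^{-1}y$$
appearing in \eqref{key}. Its determinant $P^{2g}$ is a square. The $B$-orthogonal of $I:=(t-A)(\Lambda\otimes K)$ is $H\otimes K$, which contains $I$. So $(H\otimes K)/I$ is a nondegenerate quadratic space of dimension $3$ with square determinant. By Tsen's theorem every ternary quadratic form over $K$ is isotropic, so this space is isometric to $\fsl_2(K)$. We obtain matrices $\ph_x$, linear in $x\in H$, which span $\fsl_2(K)$ over $K$ and satisfy
\begin{equation}\label{cliff}
\ph_x\ph_y+\ph_y\ph_x=2B(x,y)\Id,\qquad B(x,y)\in H^0(\ma{O}(2g)).
\end{equation}

\emph{The bundle.} Let $V\subset K^2$ be the sum of the subsheaves $\pi\cdot\ma{O}(-mg)^{\oplus2}$, where $m\geq0$ and $\pi$ is a product of $m$ of the matrices $\ph_x$. By \eqref{cliff}, the finitely many ordered products coming from distinct elements of a basis of $H$ suffice. So $V$ is a rank $2$ vector bundle, and each $\ph_x$ maps $V$ to $V(g)$.

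\smallskip

\emph{The lines.} Fix $j$, and set $u=t-\lambda_j$. We have $B(x,y)(\lambda_j)=x_jy_j/\mu_j^2$. As the $j$-th coordinate vector is not in $H^\perp=\Lambda$, there is $z\in H$ with $z_j=\mu_j$. Choose a frame $(v_1,v_2)$ in which $\ph_z(p_j)=\diag(1,-1)$. Then \eqref{cliff} gives
$$\ph_x(p_j)=\mat{x_j/\mu_j}{b(x)}{c(x)}{-x_j/\mu_j},\qquad b(x)c(x)=0,$$
so one of the linear forms $b,c$ on $H$ is zero. If $c\neq0$, replace $V$ near $p_j$ by the subsheaf with frame $(uv_1,v_2)$. The $\ph_x$ remain regular and keep their diagonal entries, and now $c=0$. Let $F_j$ be spanned by the first frame vector. Once this is done for every $j$, we have $\ph_x\in H^0(W(g))$ and $e(\ph_x)=x$.

If $\deg V$ is odd, pass at every $p_j$ from the current frame $(v_1,v_2)$ to the subsheaf with frame $(v_1,uv_2)$. Let the new $F_j$ be spanned by the second frame vector, and replace each $\ph_x$ by $-\ph_x$. This preserves $e(\ph_x)=x$ and lowers the degree by $2g+1$. After a twist we may therefore assume that $\deg V=0$.

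\smallskip

\emph{Stability.} The $\ph_x$ span the generic fiber of $W(g)$, so $W(g)$ has no summand of negative degree, and $h^0(W(g))=g+2=\dim H$. Hence $e$ is injective with image $H$.

Suppose that a line subbundle $L$ violates \eqref{stab}. Then $L_{p_j}\neq F_j$ for at most $g+2\deg L$ indices $j$, so some nonzero map $V/L\to L(g)$ vanishes at all the corresponding points. This gives a nonzero element of $\ker e$, a contradiction. Thus $(V,F)$ is stable, and $f(V,F)=H^\perp=\Lambda$ by \ref{map}.

Together with \ref{vanishing}, the last argument also shows that \emph{a quasiparabolic bundle of degree zero is stable if and only if its eigenvalue map $e$ is injective.}

\begin{thebibliography}{BHL}

\bibitem[Ba]{Ba} S.~Bauer, \emph{Parabolic bundles, elliptic surfaces and $SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. \textbf{290} (1991), 509--526.

\bibitem[BHL]{BHL} V.~Benedetti, A.~H\"oring, and J.~Liu, \emph{Intersection of two quadrics: modular interpretation and Hitchin morphism}, arXiv:2506.04707.

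\bibitem[Bh]{Bh} U.~N.~Bhosle-Desale, \emph{Degenerate symplectic and orthogonal bundles on $\pr^1$}, Math. Ann. \textbf{267} (1984), 347--364.

\bibitem[Ca]{Ca} C.~Casagrande, \emph{Rank $2$ quasiparabolic vector bundles on $\pr^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. \textbf{280} (2015), 981--988; arXiv:1410.3087.

\bibitem[DM]{DM} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[DR]{DR} U.~V.~Desale and S.~Ramanan, \emph{Classification of vector bundles of rank $2$ on hyperelliptic curves}, Invent. Math. \textbf{38} (1976), 161--185.

\bibitem[FK]{FK} A.~Fonarev and A.~Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, arXiv:1612.02241.

\bibitem[HH]{HH} B.~Hassett and A.~Hernandez, \emph{Moduli of conic surfaces over the line}, arXiv:2607.16006.

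\bibitem[Hi]{Hi} N.~Hitchin, \emph{Remarks on the intersection of two quadrics}, arXiv:2506.23671.

\bibitem[MS]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Mu]{Mu} S.~Mukai, \emph{An introduction to invariants and moduli}, Cambridge Studies in Advanced Mathematics, vol.~81, Cambridge University Press, 2003.

\bibitem[Ra]{Ra} S.~Ramanan, \emph{Orthogonal and spin bundles over hyperelliptic curves}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 151--166.

\bibitem[Re]{Re} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\end{thebibliography}

\end{document}
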